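\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Lft}{\mathbf{L}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\lto}{\nrightarrow}
\newcommand{\tto}{\Rightarrow}
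\newcommand{\rf}{\mathbin{\blacktriangleleft}}
\newcommand{\odotl}{\mathbin{\odot_L}}
\newcommand{\wc}{\circledast}
\newcommand{\sat}{\Phi^{\circledast}}
\newcommand{\op}{^{\mathrm{op}}}

\title{The existence of free cocompletions in enriched category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D20, 18D60, 18D70, 18A30, 18A35}

\begin{document}

\begin{abstract}
We determine the classes of weights under which categories enriched in a bicategory admit free cocompletions. Arkor and McDermott showed that every class of colimit-small weights has this property when the base is locally complete, locally cocomplete, and has right lifts. We show that, for weights of any size, and over any bicategory with local initial objects and split idempotents, free cocompletions exist precisely when every enriched category embeds fully into some cocomplete one. For a wide class of bases, including all locally presentable closed monoidal categories, we characterise these weights by an elementary condition on generators, which we call slightness. The slight presheaves then form the largest free cocompletion of an enriched category. Along the way, we obtain a version of the Albert--Kelly theorem in a virtual equipment.
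\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Colimits of any small shape may be freely adjoined to a locally small category, by closing the representable presheaves under colimits of that shape. For large shapes, two different things can happen.
\begin{enumerate}
\item The construction may succeed, as it does for large cointersections of regular epimorphisms.
\item There may be locally small categories with no full embedding at all into a locally small category having the required colimits. This is the case for large coproducts.
\end{enumerate}
It is natural to ask whether these are the only possibilities, and where the boundary between them lies. In this paper, we answer both questions for categories enriched in a bicategory.

Our starting point is the work of Arkor and McDermott \cite{AM}. They give sufficient conditions for a presheaf object in a virtual equipment to be a free cocompletion \cite[Theorem~7.1]{AM}. They deduce that, if $\V$ is a locally complete and locally cocomplete bicategory with right lifts, and $\Phi$ is a class of \emph{colimit-small} weights, then every $\V$-category has a $\Phi$-cocompletion \cite[Theorem~9.44]{AM}. Our first theorem replaces this sufficient condition by a necessary and sufficient one. It places no restriction on the weights, and does not require the base to be complete, cocomplete or closed.

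\begin{theorem*}[\ref{embedding-theorem}]
Let $\V$ be a bicategory with local initial objects, in whose hom-categories idempotents split, and let $\Phi$ be any class of weights. Every $\V$-category has a $\Phi$-cocompletion if and only if every $\V$-category admits a fully faithful $\V$-functor into some $\Phi$-cocomplete $\V$-category.
\end{theorem*}

The embeddings are not assumed to be dense, functorial, or universal in any sense. Neither assumption on $\V$ can be dropped (Examples~\ref{ex-idempotents} and~\ref{ex-initial}). When $\V$ has right lifts, the condition amounts to the existence of $\Phi$-weighted limits and colimits in $\V$ itself (Corollary~\ref{closed-criterion}).

Our second theorem identifies the weights concerned. Write $\kappa$ for the cardinality of the universe of small sets. We call a presheaf on $\A$ \emph{slight} if, whenever the objects of $\A$ are expressed as the union of an increasing $\kappa$-indexed chain of subsets, one of these subsets already generates the presheaf.

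\begin{theorem*}[\ref{slight-theorem}]
Let $\V$ be a locally complete and locally cocomplete bicategory with right lifts, whose hom-categories are well-powered and well-copowered, and let $\Phi$ be a class of presheaves on $\V$-categories of any size. Every $\V$-category has a $\Phi$-cocompletion if and only if every member of $\Phi$ is slight. In this case, the $\Phi$-cocompletion of $\A$ is the closure of the representables under $\Phi$-colimits in the $\V$-category of slight presheaves on $\A$.
\end{theorem*}

We prove this under a weaker assumption on $\V$, which also covers large quantaloids, and for weights given by chains of distributors. Some such assumption is needed (Example~\ref{ex-chain}). Small presheaves are slight, as are their epimorphic quotients, and there are further slight presheaves. For instance, locally small categories admit free cocompletions under colimits of $\lambda$-chains exactly when the ordinal $\lambda$ does not have cofinality $\kappa$.

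\subsection{Outline of the paper}
Section~\ref{sec-prelim} fixes notation and states the results of \cite{AM} that we use. In Section~\ref{sec-saturation}, we prove a converse to the formal theorem of \cite{AM}, and derive existence criteria that hold over every normal virtual bicategory. The two theorems above are proved in Sections~\ref{sec-embedding} and~\ref{sec-slight}. Section~\ref{sec-examples} treats conical colimits and gives counterexamples.

\subsection{Related work}
Free cocompletions under small weights were constructed by Kelly \cite[Theorem~5.35]{Kelly} over a complete and cocomplete symmetric closed monoidal category. Albert and Kelly \cite{AK} identified their objects with the weights in the saturation, and our Theorem~\ref{formal} is a formal version of this identification. Street \cite{Street} constructed the free cocompletion of a small category enriched in a bicategory, and Koudenburg \cite{Koud} gave formal sufficient conditions for the 2-categorical universal property. We refer to \cite[\S10.1]{AM} for a survey, and to \cite{CL} for recent work on the different question of when a free cocompletion is complete.

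For ordinary categories, the quotients of small presheaves are Freyd's \emph{petty} presheaves \cite{Freyd}. The associated large limits were studied by Kelly and Koubek \cite{KK}, and Lack and Tendas \cite[Remark~4.39]{LT} describe the petty presheaves as a free cocompletion. Over $\Set$, a presheaf on a category with at most $\kappa$ objects is slight exactly when it is petty, and we claim no novelty for this special case. Arkor and McDermott allow large weights in \cite[Theorem~9.25]{AM}, on the assumption that certain right lifts and an inductively defined class of composites exist. They verify this assumption for petty and weakly representable presheaves over $\Set$, and for quantaloids. We use their theorem, and determine when its assumption holds.

The use of an idempotent in Proposition~\ref{key} is modelled on the passage from a weakly initial object to an initial object in Freyd's adjoint functor theorem (cf.~\cite[\S V.6]{ML}). A pigeonhole argument takes the place of the completeness assumed there.

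\subsection{Size conventions}
Our conventions are those of \cite{AM}. We fix a Grothendieck universe, of inaccessible cardinality $\kappa$. A set is \emph{small} if its cardinality is less than $\kappa$. A \emph{large} set is any set, and may have cardinality greater than $\kappa$. Bases of enrichment and enriched categories are large. In particular, the presheaves on a given enriched category form a set. We use the axiom of choice freely.

\section{Weights and cocompletions}
\label{sec-prelim}

\subsection{Virtual equipments}
We work in a strict virtual equipment \cite{CS,AM}, writing $\to$ for tight-cells, $\lto$ for loose-cells, and $p(f,g)$ for restriction. The restriction $p(f,g)$ is the composite of $p$ with the conjoint of $f$ and the companion of $g$ \cite[Theorem~7.16]{CS}.

A \emph{weight} is a chain $\vec p=(p_1,\dots,p_n)$ of loose-cells $p_i\colon A_i\lto A_{i-1}$. Its \emph{domain} is $A_n$ and its \emph{codomain} is $A_0$. An empty chain may always be replaced by a loose-identity. The \emph{right lift} $q\rf\vec p$ and the \emph{left-composite} $s=p_1\odotl\cdots\odotl p_n$ are loose-cells equipped with 2-cells $\vec p,q\rf\vec p\tto q$ and $\vec p\tto s$ that respectively induce bijections
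\[
\{\vec t\tto q\rf\vec p\}\cong\{\vec p,\vec t\tto q\},
\qquad
\{s,\vec t\tto q\}\cong\{\vec p,\vec t\tto q\},
\]
for all chains $\vec t$ and, in the second case, all $q$. A weight is \emph{lifting} if every right lift through it exists.

The \emph{colimit} of $f\colon A_0\to X$ weighted by $\vec p$ is a tight-cell $\vec p\wc f$ with a cocone $\vec p\tto X(f,\vec p\wc f)$ exhibiting $X(\vec p\wc f,1)$ as $X(f,1)\rf\vec p$. A loose-cell $q$ into $X$ \emph{respects} the colimit if the cocone exhibits $q(\vec p\wc f,1)$ as $q(f,1)\rf\vec p$. Given a class $\Phi$ of weights, a loose-cell into a $\Phi$-cocomplete object is \emph{$\Phi$-exact} if it respects all $\Phi$-colimits. The \emph{saturation} $\sat$ comprises those weights whose colimits exist in every $\Phi$-cocomplete object and are respected by every $\Phi$-exact loose-cell.

\begin{definition}[{\cite[Definition~6.8]{AM}}]\label{def-cocompletion}
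A tight-cell $j\colon A\to E$ is a \emph{$\Phi$-cocompletion} if
\begin{enumerate}
\item $E$ is $\Phi$-cocomplete;
\item each $f\colon A\to X$ with $X$ $\Phi$-cocomplete extends along $j$, up to isomorphism, to an essentially unique $\Phi$-cocontinuous tight-cell, which is the left extension $E(j,1)\wc f$;
\item each $q\colon X\lto A$ extends along $j$, up to isomorphism, to an essentially unique $\Phi$-exact loose-cell, which is the right lift $q\rf E(j,1)$.
\end{enumerate}
In this case we call $A$ \emph{$\Phi$-cocompletable}.
\end{definition}

For a class $\PP$ of loose-cells, a \emph{$\PP$-presheaf object} for $A$ is a loose-cell $\pi\colon P\lto A$ that is dense (that is, $P(1,1)\cong\pi\rf\pi$ canonically), and for which $f\mapsto\pi(1,f)$ is a bijection from tight-cells into $P$ to members of $\PP$ with codomain $A$. If $A(1,1)\in\PP$, the corresponding tight-cell $y\colon A\to P$ is the \emph{presheaf embedding}, and $\pi\cong P(y,1)$ \cite[\S3]{AM}.

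\begin{proposition}[\cite{AM}]\label{formal-facts}
Let $\Phi$ be a class of weights.
\begin{enumerate}
\item Right lifts through a weight coincide with right lifts through its left-composite, if it has one. Lifting weights are closed under concatenation and under restrictions $p\mapsto p(1,f)$.
\item $\sat$ contains every companion $A(1,f)$, and is closed under isomorphism, concatenation, and restrictions $p\mapsto p(1,f)$. A weight with a left-composite lies in $\sat$ if and only if its left-composite does.
\item A $\Phi$-cocompletion $j\colon A\to E$ is fully faithful, and $E(j,1)$ is lifting and lies in $\sat$. For every colimit $\vec p\wc f$ in $E$ with $\vec p\in\sat$, we have $E(j,\vec p\wc f)\cong E(j,f)\odotl\vec p$.
\item Let $\pi\colon P\lto A$ be a $\PP$-presheaf object, with $A(1,1)\in\PP$. Suppose that $\pi$ is lifting and lies in $\sat$, and that $r\odotl\vec p$ exists and lies in $\PP$ whenever $r\in\PP$ and $\vec p\in\Phi$. Then the presheaf embedding is a $\Phi$-cocompletion.
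\end{enumerate}
\end{proposition}

In \cite{AM}, (1) is Lemmas~2.18, 2.20 and 2.24; (2) is Lemmas~6.7 and 2.18; (3) is Lemmas~6.10, 6.11, 6.14 and 6.15; and (4) is Theorem~7.1.

\subsection{Enriched categories}
For a normal virtual bicategory $\V$, and in particular for a bicategory, the $\V$-categories, $\V$-functors and $\V$-distributors form a strict virtual equipment \cite[\S9.1]{AM}. An object $a$ of a $\V$-category $\A$ has an \emph{extent} $\underline a\in\V$, and $\A(b,a)$ is a 1-cell $\underline a\to\underline b$. We write $\star_V$ for the trivial $\V$-category on one object of extent $V$. A \emph{presheaf} on $\A$ of extent $V$ is a distributor $\star_V\lto\A$, and a \emph{copresheaf} is a distributor $\A\lto\star_V$. By an \emph{embedding} we mean a fully faithful $\V$-functor.

The \emph{columns} of a weight $(p_1,\dots,p_n)$ are the weights $(p_1,\dots,p_n(1,b))$, for $b$ an object of its domain.

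\begin{proposition}[\cite{AM}]\label{enriched-facts}
Let $\V$ be a normal virtual bicategory and let $\Phi$ be a class of weights.
\begin{enumerate}
\item A weight is lifting, has a left-composite, or lies in $\sat$ if and only if each of its columns has the same property. Colimits are computed columnwise. A weight $\vec p$ is lifting as soon as $q\rf\vec p$ exists for every presheaf $q$.
\item Let $\PP$ comprise the distributors whose columns lie in a given class of lifting presheaves. Then each $\V$-category $\A$ has a $\PP$-presheaf object, whose objects are the given presheaves on $\A$, and whose homs are right lifts. In particular, there is a $\V$-category $\Lft\A$ of all lifting presheaves on $\A$.
\item Suppose that each $\vec p\in\Phi$ is lifting, and that $r\odotl\vec p$ exists for every lifting distributor $r$ out of the codomain of $\vec p$. Then every $\V$-category $\A$ has a $\Phi$-cocompletion, namely the closure of the representables under $\Phi$-colimits in $\Lft\A$.
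\end{enumerate}
\end{proposition}

Here (1) is \cite[Lemma~9.12 and Corollary~9.14]{AM} and (2) is \cite[Theorem~9.17]{AM}. Part (3) is \cite[Theorem~9.25 and Proposition~9.28]{AM}, applied to the class of lifting distributors, which contains each $r\odotl\vec p$ by Proposition~\ref{formal-facts}(1).

Now let $\V$ be a bicategory. We write composition of 1-cells by juxtaposition, and suppress coherence isomorphisms. A presheaf $s$ of extent $V$ and a 1-cell $v\colon W\to V$ determine a presheaf $sv$ of extent $W$, with $(sv)(a)=s(a)v$. For a weight $\vec p$ from $\star_V$ to $\A$ and a presheaf $q$ on $\A$ of extent $W$, put
\[
H_{\vec p}(v,q)=\{\vec p,v\tto q\}.
\]
A 2-cell $\eta\colon\vec p\tto s$ and a morphism of presheaves $\theta\colon sv\to q$ paste to give $\theta\cdot\eta\in H_{\vec p}(v,q)$.

\begin{lemma}\label{reduction}
Let $\V$ be a bicategory and let $\vec p$ be a weight with domain $\star_V$.
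\begin{enumerate}
\item For a presheaf $q$, a right lift $q\rf\vec p$ is the same as a representation of $H_{\vec p}(-,q)$.
\item A 2-cell $\eta\colon\vec p\tto s$ exhibits a left-composite if and only if $\theta\mapsto\theta\cdot\eta$ is a bijection from morphisms $sv\to q$ to $H_{\vec p}(v,q)$, for all 1-cells $v$ and presheaves $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
These conditions are special cases of the universal properties. Conversely, a 2-cell $\vec p,t_1,\dots,t_m\tto q$ is a family of elements of the sets
\[
H_{\vec p}\bigl(t_1(y_1)\,t_2(y_1,y_2)\cdots t_m(y_{m-1},y_m),\;q(1,y_m)\bigr),
\]
natural in the objects $y_1,\dots,y_m$. The naturality equations involve only precomposition in the first argument of $H_{\vec p}$ and the right action on $q$. The assumed bijections commute with both operations.
\end{proof}

As in \cite{AM}, \emph{local limits} in a bicategory are limits in its hom-categories, whereas \emph{local colimits} are also required to be preserved by composition on both sides. The bicategory \emph{has right lifts} if each functor $v\mapsto uv$ has a right adjoint $t\mapsto t\rf u$.

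\section{Cocompletions via saturation}
\label{sec-saturation}

To apply Proposition~\ref{formal-facts}(4), one must first find a suitable class $\PP$. The class used in \cite{AM} is defined by an induction specific to enriched categories (see Remark~9.23 there). We begin by showing that there is a canonical choice in every virtual equipment, and that the assumptions on lifts and composites are then necessary.

\begin{theorem}[cf.~\cite{AK}]\label{formal}
Let $\Phi$ be a class of weights and let $A$ be an object of a strict virtual equipment. Denote by $\PP$ the class of loose-cells in $\sat$ with codomain $A$, and consider the following condition.
\begin{equation}\label{star}
\text{Every weight in $\sat$ with codomain $A$ is lifting and has a left-composite.}\tag{$*$}
\end{equation}
\begin{enumerate}
\item If $j\colon A\to E$ is a $\Phi$-cocompletion, then \eqref{star} holds, and $\PP$ comprises exactly the loose-cells isomorphic to some $E(j,f)$.
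\item If \eqref{star} holds and $A$ has a $\PP$-presheaf object, then the presheaf embedding is a $\Phi$-cocompletion.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition~\ref{formal-facts} throughout.

(1) Since $E(j,1)$ is lifting and lies in $\sat$, the same holds for each $E(j,f)$. Let $\vec p\in\sat$ have codomain $A$. The colimit $c=\vec p\wc j$ exists, and $E(j,c)\cong E(j,j)\odotl\vec p$. As $E(j,j)\cong A(1,1)$, the loose-cell $E(j,c)$ is a left-composite of $\vec p$. Hence $\vec p$ is lifting. If $\vec p$ is a single loose-cell, it is isomorphic to $E(j,c)$.

(2) The class $\PP$ contains $A(1,1)$. It also contains $\pi$, which is therefore lifting and in $\sat$. For $r\in\PP$ and $\vec p\in\Phi$, the weight $(r,\vec p)$ lies in $\sat$. It has a left-composite by \eqref{star}, and this lies in $\PP$. Thus Proposition~\ref{formal-facts}(4) applies.
\end{proof}

For enriched categories, the presheaf object exists automatically.

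\begin{corollary}\label{objectwise}
Let $\V$ be a normal virtual bicategory. A $\V$-category $\A$ is $\Phi$-cocompletable if and only if it satisfies \eqref{star}. Its $\Phi$-cocompletion is then the $\V$-category of those presheaves on $\A$ that lie in $\sat$.
\end{corollary}

\begin{proof}
Given \eqref{star}, the $\PP$-presheaf object exists by Proposition~\ref{enriched-facts}(1, 2). Now apply Theorem~\ref{formal}.
\end{proof}

When we ask that all $\V$-categories be cocompletable, we can dispense with the saturation.

\begin{theorem}\label{criterion}
Let $\V$ be a normal virtual bicategory and let $\Phi$ be a class of weights. The following are equivalent.
\begin{enumerate}
\item Every $\V$-category is $\Phi$-cocompletable.
\item Each $\vec p\in\Phi$ is lifting, and $r\odotl\vec p$ exists for every lifting distributor $r$ out of the codomain of $\vec p$.
\end{enumerate}
In this case, the $\Phi$-cocompletion of $\A$ is the closure of the representables under $\Phi$-colimits in $\Lft\A$.
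\end{theorem}

\begin{proof}
By Proposition~\ref{enriched-facts}(3), it suffices to prove (1) $\implies$ (2). Let $\vec p\in\Phi$ have codomain $\A$. It is lifting by Corollary~\ref{objectwise}. Let $r\colon\A\lto\B$ be lifting, so that $r=\pi(1,f)$ for some $f\colon\A\to\Lft\B$. The distributor $\pi\cong\Lft\B(y,1)$ is lifting, because its columns are. The weight $(\Lft\B(1,f),\vec p)$ lies in $\sat$, and so has a left-composite $s$, by Corollary~\ref{objectwise} for $\Lft\B$. We have the following bijections.
\begin{align*}
\{s(y,1),\vec t\tto q\}
&\cong\{\pi,s,\vec t\tto q\}\\
&\cong\{s,\vec t\tto q\rf\pi\}\\
&\cong\{\Lft\B(1,f),\vec p,\vec t\tto q\rf\pi\}\\
&\cong\{\pi,\Lft\B(1,f),\vec p,\vec t\tto q\}\\
&\cong\{r,\vec p,\vec t\tto q\}
\end{align*}
Their composite is precomposition with a fixed 2-cell $r,\vec p\tto s(y,1)$, which therefore exhibits a left-composite.
\end{proof}

\begin{definition}
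A weight $\vec p$ is \emph{composable} if $r\odotl\vec p$ exists for every copresheaf $r$ on its codomain.
\end{definition}

If $\V$ is a symmetric closed monoidal category, a presheaf $p$ is lifting when $\V$ has $p$-weighted limits, and composable when $\V$ has $p$-weighted colimits.

\begin{corollary}\label{closed-criterion}
Let $\V$ be a bicategory with right lifts. Every $\V$-category is $\Phi$-cocompletable if and only if each weight in $\Phi$ is lifting and composable.
\end{corollary}

\begin{proof}
The columns of a copresheaf are 1-cells of $\V$, so copresheaves are lifting, and the condition is necessary by Theorem~\ref{criterion}.

Conversely, let $\vec p$ be composable and let $r\colon\A\lto\B$ be any distributor out of its codomain. We show that $r\odotl\vec p$ exists. We may assume that $\vec p$ has domain $\star_V$. Put $s(b)=r(b,1)\odotl\vec p$. For 1-cells $u$, $v$, $t$, transposition along $u$ shows that 2-cells $u\,s(b)\,v\to t$ correspond bijectively to 2-cells $u,r(b,1),\vec p,v\tto t$. Taking $u=\B(b',b)$ gives unique maps $\B(b',b)s(b)\to s(b')$ for which $r,\vec p\tto s$ is natural in $b$. By the same bijections, these maps satisfy the axioms for a presheaf, and a family $s(b)v\to q(b)$ is natural in $b$ exactly when its restriction along $r,\vec p\tto s$ is. Hence $s$ is the left-composite, by Lemma~\ref{reduction}.
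\end{proof}

\section{Cocompletions via embeddings}
\label{sec-embedding}

Throughout this section, $\V$ is a bicategory with local initial objects, which we denote by $0$. Every distributor $k\colon\Z\lto\A$ then has a \emph{collage}. This is the $\V$-category containing $\A$ and $\Z$ as complementary full sub-$\V$-categories, with hom $k(a,z)$ from $a\in\A$ to $z\in\Z$, and hom $0$ from $z$ to $a$. Composition is given by the actions on $k$. Any composition map or axiom involving a factor $0$ has initial domain, and so is determined or automatic.

Suppose that the collage of a presheaf $q$ embeds into a $\V$-category with $\vec p$-colimits. Then one of the homs out of the colimit is $q\rf\vec p$. The homs \emph{into} the colimit are candidates for the left-composite of $\vec p$, but an arbitrary embedding may make them too big. We correct this by an idempotent, which we find by placing many copies of every presheaf in a single collage.

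\begin{proposition}\label{key}
Suppose that idempotents split in the hom-categories of $\V$. Let $\vec p$ be a weight from $\star_V$ to $\A$ such that every $\V$-category embeds into one admitting $\vec p$-colimits. Then $\vec p$ is lifting and has a left-composite.
\end{proposition}

\begin{proof}
\emph{A generic family of presheaves.} Choose a set $M$ of greater cardinality than the set of all morphisms between presheaves on $\A$. Let $\Z$ be the $\V$-category with the following two kinds of object. Each object $z$ is labelled by a presheaf $q_z$ on $\A$, and has the same extent as its label.
\begin{itemize}
\item A \emph{vertex} is a pair $(q,m)$ of a presheaf $q$ and an element $m\in M$. Its label is $q$.
\item An \emph{edge} is a tuple $t=(q,m,m',v,q',\theta,\theta')$, where $q$ and $q'$ are presheaves, $m\ne m'$ lie in $M$, $v$ is a 1-cell, and $\theta,\theta'\colon qv\to q'$ are morphisms of presheaves. Its label is $q'$.
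\end{itemize}
Each $\Z(z,z)$ is an identity 1-cell. For an edge $t$ as above, we put
\[
\Z((q,m),t)=\Z((q,m'),t)=v,
\]
and all remaining homs are $0$. No two of the homs from vertices to edges are composable, so composition is forced. Define $k\colon\Z\lto\A$ by $k(1,z)=q_z$, letting the two displayed homs act by $\theta$ and $\theta'$ respectively.

Embed the collage of $k$ into a $\V$-category $\E$ with $\vec p$-colimits, and identify the homs of the collage with the corresponding homs of $\E$. Let $i\colon\A\to\E$ be the inclusion. Put $c=\vec p\wc i$ and $s=\E(i,c)$, and let $\eta\colon\vec p\tto s$ be the colimiting cocone. For $z\in\Z$ and $g\colon v\to\E(c,z)$, composition in $\E$ gives a morphism of presheaves
\[
g^\sharp\colon sv\longrightarrow\E(i,c)\,\E(c,z)\longrightarrow\E(i,z)=q_z.
\]
By the universal property of $c$, the function
\begin{equation}\label{bijection}
\{v\to\E(c,z)\}\longrightarrow H_{\vec p}(v,q_z),\qquad g\longmapsto g^\sharp\cdot\eta
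\end{equation}
is a bijection. Every presheaf is the label of a vertex. Hence $\vec p$ is lifting, and every element of every $H_{\vec p}(v,q)$ has the form $\theta\cdot\eta$ for some $\theta\colon sv\to q$.

\emph{The idempotent.} The presheaf $s$ itself labels the vertices $(s,m)$. Let $g_m\colon1_V\to\E(c,(s,m))$ correspond to $\eta$ under \eqref{bijection}. Each $g_m^\sharp$ is an endomorphism of $s$, so by the choice of $M$ there are $m\ne m'$ with $g_m^\sharp=g_{m'}^\sharp$. Call this endomorphism $e$. It satisfies $e\cdot\eta=\eta$. We claim that, for all $\theta,\theta'\colon sv\to q$,
\begin{equation}\label{equalise}
\theta\cdot\eta=\theta'\cdot\eta\quad\implies\quad\theta\circ(ev)=\theta'\circ(ev).
\end{equation}
Consider the edge $t=(s,m,m',v,q,\theta,\theta')$ and the composite
\[
g\colon v\xrightarrow{\;g_mv\;}\E(c,(s,m))\,\E((s,m),t)\longrightarrow\E(c,t).
\]
Define $g'$ in the same way using $m'$. Associativity in $\E$ gives $g^\sharp=\theta\circ(ev)$ and $g'^\sharp=\theta'\circ(ev)$. Since $e\cdot\eta=\eta$, the bijection \eqref{bijection} sends $g$ to $\theta\cdot\eta$ and $g'$ to $\theta'\cdot\eta$. If these agree, then $g=g'$, which proves \eqref{equalise}. Taking $\theta=1_s$ and $\theta'=e$ shows that $e$ is idempotent.

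\emph{The left-composite.} Splitting each component of $e$ gives a presheaf $s'$ and morphisms $\rho\colon s\to s'$ and $\iota\colon s'\to s$ with $\iota\rho=e$ and $\rho\iota=1$. Put $\eta'=\rho\cdot\eta$, so that $\iota\cdot\eta'=\eta$. Every element of $H_{\vec p}(v,q)$ factors through $\eta$, and hence through $\eta'$. Suppose that $\theta,\theta'\colon s'v\to q$ satisfy $\theta\cdot\eta'=\theta'\cdot\eta'$. Applying \eqref{equalise} to $\theta\circ(\rho v)$ and $\theta'\circ(\rho v)$, and using $\rho e=\rho$, we obtain $\theta\circ(\rho v)=\theta'\circ(\rho v)$. As $\rho v$ is a split epimorphism, $\theta=\theta'$. By Lemma~\ref{reduction}, $\eta'$ exhibits a left-composite.
\end{proof}

\begin{theorem}\label{embedding-theorem}
Let $\V$ be a bicategory with local initial objects, in whose hom-categories idempotents split, and let $\Phi$ be any class of weights. The following are equivalent.
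\begin{enumerate}
\item Every $\V$-category is $\Phi$-cocompletable.
\item Every $\V$-category embeds into a $\Phi$-cocomplete $\V$-category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\implies$ (2). Cocompletions are fully faithful.

(2) $\implies$ (1). A $\Phi$-cocomplete $\V$-category is $\sat$-cocomplete, so Proposition~\ref{key} applies to every column of every weight in $\sat$. By Proposition~\ref{enriched-facts}(1), every $\V$-category satisfies \eqref{star}, and Corollary~\ref{objectwise} applies.
\end{proof}

\begin{remark}
Condition (3) of Definition~\ref{def-cocompletion} does not follow from the traditional conditions (1) and (2), which can hold for a functor that is not fully faithful \cite[Example~6.12]{AM}. Over a base as in Theorem~\ref{embedding-theorem}, this is the only obstruction, in the following sense. If every $\V$-category has an embedding satisfying (1) and (2), then $\Phi$-cocompletions exist. Since (1) and (2) determine an embedding up to equivalence, the given embeddings also satisfy (3).
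\end{remark}

The saturation $\sat$ is defined by an apparently stronger condition than the traditional saturation of \cite{AK} (see \cite[Remark~6.5]{AM}). Collages show that the two agree whenever all $\V$-categories are cocompletable.

\begin{proposition}
Suppose that every $\V$-category is $\Phi$-cocompletable. A weight $\vec p$ lies in $\sat$ if and only if $\vec p$-colimits exist in all $\Phi$-cocomplete $\V$-categories and are preserved by all $\Phi$-cocontinuous $\V$-functors between them.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency, we may assume that $\vec p$ goes from $\star_V$ to $\A$. Let $j\colon\A\to\E$ be the $\Phi$-cocompletion, and let $c=\vec p\wc j$, with cocone $\eta\colon\vec p\tto s=\E(j,c)$. Given a presheaf $q$ on $\A$, embed its collage into a $\Phi$-cocomplete $\D$. This gives $f\colon\A\to\D$ and $d\in\D$ with $\D(f,d)\cong q$. The left extension $F$ of $f$ along $j$ is $\Phi$-cocontinuous. Hence $Fc$ is both $s\wc f$ and $\vec p\wc f$, the second cocone being the restriction of the first along $\eta$. Thus $\eta$ induces an isomorphism $q\rf s\cong\D(Fc,d)\cong q\rf\vec p$. By Lemma~\ref{reduction}, $s$ is the left-composite of $\vec p$. Since $s\in\sat$, we have $\vec p\in\sat$.
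\end{proof}

We also find that the assumptions on the base in \cite[Theorem~9.44]{AM} are forced by a weak form of its conclusion.

\begin{corollary}
Let $\V$ be as in Theorem~\ref{embedding-theorem}, and let $\Phi$ be the class of presheaves on small $\V$-categories. Every $\V$-category embeds into a $\Phi$-cocomplete one if and only if $\V$ is locally complete, locally cocomplete, and has right lifts.
\end{corollary}

\begin{proof}
Sufficiency is \cite[Theorem~9.44]{AM}. Conversely, by Theorems~\ref{embedding-theorem} and~\ref{criterion}, each weight in $\Phi$ is lifting. The 1-cells of $\V$ are such weights, so $\V$ has right lifts. By Corollary~\ref{closed-criterion}, each weight in $\Phi$ is also composable.

For a small category $\J$ and an object $V$, let $\J_V$ be the $\V$-category whose homs are the local copowers $\J(b,a)\cdot1_V$, when these exist. Let $p$ be the presheaf on $\J_V$ constant at $1_V$. Presheaves on $\J_V$ are functors $\J\op\to\V(W,V)$, and their right lifts through $p$ are their limits. Copresheaves are functors $\J\to\V(V,U)$, and their left-composites with $p$ are colimits preserved by precomposition. These colimits are also preserved by postcomposition, which has a right adjoint. For discrete $\J$, the definition of $\J_V$ requires only local initial objects, so $\V$ has small local coproducts. Hence $\J_V$ exists for every small $\J$, and the result follows.
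\end{proof}

\section{Slight presheaves}
\label{sec-slight}

The criterion of Corollary~\ref{closed-criterion} asks for certain large limits and colimits in $\V$. We now determine when they exist, for the following class of bases.

\begin{definition}\label{def-tame}
A bicategory $\V$ is \emph{tame} if it is locally complete, locally cocomplete, has right lifts, and satisfies the following conditions.
\begin{enumerate}
\item Each object of each hom-category has only a small set of strong subobjects and a small set of strong quotients.
\item The hom-categories have intersections of arbitrary families of monomorphisms and cointersections of arbitrary families of epimorphisms. Composition preserves the latter.
\end{enumerate}
\end{definition}

\begin{example}
Both conditions hold if the hom-categories are well-powered and well-copowered, since the families in (2) then reduce to small ones. This covers locally presentable hom-categories \cite[Chapter~1]{AR}, and hence the usual closed structures on sets, abelian groups, chain complexes, simplicial sets, small categories and Banach spaces. It also covers compactly generated spaces. Both conditions hold for a quantaloid with large joins too, because strong monomorphisms and strong epimorphisms in a poset are invertible.
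\end{example}

The hom-categories of a tame bicategory are locally small, since distinct morphisms $X\to Y$ have distinct graphs, which are strong subobjects of $X\times Y$.

\begin{definition}\label{def-slight}
Let $p$ be a presheaf on $\A$, with actions $\mu_{ba}\colon\A(b,a)p(a)\to p(b)$. A set $S$ of objects \emph{generates} $p$ if, for every $b\in\A$, the family $(\mu_{ba})_{a\in S}$ is jointly epimorphic. The presheaf $p$ is
\begin{enumerate}
\item \emph{petty} if it is generated by a small set;
\item \emph{slight} if, for every function $h\colon|\A|\to\kappa$, there is $\alpha<\kappa$ such that $\{a\mid h(a)<\alpha\}$ generates $p$.
\end{enumerate}
A distributor is \emph{slight} if its columns are.
\end{definition}

Small presheaves are petty. Petty presheaves are slight because $\kappa$ is regular. If $\A$ has at most $\kappa$ objects, then slight presheaves on $\A$ are petty, as one sees by taking $h$ to be injective.

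\subsection{Necessity of slightness}

\begin{proposition}\label{necessity}
Over a tame bicategory, every lifting presheaf is slight.
\end{proposition}

\begin{proof}
Let $p$ have extent $V$, and suppose that $h\colon|\A|\to\kappa$ witnesses that $p$ is not slight. We construct a presheaf $q$ admitting $\kappa$ distinct morphisms from $p$.

For $b\in\A$, call a family $(g_\alpha\colon p(b)\to Y)_{\alpha\le\kappa}$ \emph{matching} if
\[
g_\alpha\mu_{ba}=g_\kappa\mu_{ba}\qquad\text{whenever }h(a)<\alpha.
\]
Since $\mu_{bb}$ is a split epimorphism, a matching family has $g_\alpha=g_\kappa$ for all $\alpha>h(b)$. There is therefore a universal matching family $(f_\alpha^b\colon p(b)\to q(b))_{\alpha\le\kappa}$. To construct it, take the small coproduct of copies of $p(b)$ indexed by the ordinals $\alpha\le h(b)$ and $\alpha=\kappa$, and form the cointersection of the coequalisers imposing the equations.

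Postcomposition with a 1-cell has a right adjoint, and so preserves this colimit. By associativity of the action, the maps $f_\alpha^{b'}\mu_{b'b}\colon\A(b',b)p(b)\to q(b')$ satisfy the matching equations whiskered by $\A(b',b)$. They therefore induce a map $\A(b',b)q(b)\to q(b')$. The presheaf axioms for these maps follow from those for $p$, because each whiskering of the family $(f^b_\alpha)_\alpha$ is jointly epimorphic. By construction, each $f_\alpha\colon p\to q$ is a morphism of presheaves.

Fix $\alpha<\kappa$. By the choice of $h$, there are an object $b$ and maps $g\ne g'\colon p(b)\to Y$ that agree on $\mu_{ba}$ whenever $h(a)<\alpha$. The family with $g_\alpha=g'$, and $g_\beta=g$ for all $\beta\ne\alpha$, is matching. Hence $f_\alpha\ne f_\beta$ for all $\beta\neq\alpha$. If $q\rf p$ existed, there would be $\kappa$ distinct maps $1_V\to q\rf p$, contradicting local smallness.
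\end{proof}

\subsection{Colimits of slight systems}
For the converse, we must construct large limits and colimits from diagrams that need not be generated by any small part. A single argument and its dual serve for both.

In this subsection, $\K$ is a category with small colimits and arbitrary cointersections of epimorphisms, in which each object has only a small set of strong subobjects. We recall two standard facts. First, as $\K$ has pushouts and coequalisers, a morphism $m$ is a strong monomorphism if and only if, in each factorisation $m=gf$ with $f$ an epimorphism, $f$ is invertible. Second, every morphism factors as an epimorphism followed by a strong monomorphism, which we call its \emph{image}: take the cointersection of all epimorphisms through which it factors.

\begin{lemma}\label{images}
Every family $(f_i\colon X_i\to Y)_{i\in I}$ in $\K$ has a small subfamily $(f_i)_{i\in J}$ such that every $f_i$, for $i\in I$, factors through the image of $\coprod_{i\in J}X_i\to Y$. If the family is jointly epimorphic, then so is this subfamily.
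\end{lemma}

\begin{proof}
Choose one index for each strong subobject of $Y$ that occurs as the image of some $f_i$. Two maps out of $Y$ that agree on the resulting subfamily agree on its image, and hence on every $f_i$.
\end{proof}

\begin{definition}
A \emph{system} in $\K$, indexed by a set $I$, comprises objects $X_a$ and spans
\[
X_b\xleftarrow{\;u_{ba}\;}Y_{ba}\xrightarrow{\;w_{ba}\;}X_a\qquad(a,b\in I).
\]
A \emph{cocone} is a family $(x_a\colon X_a\to Z)$ with $x_bu_{ba}=x_aw_{ba}$. The system is \emph{slight} if, for every $h\colon I\to\kappa$, there is $\alpha<\kappa$ such that the family $(u_{ba})_{h(a)<\alpha}$ is jointly epimorphic for every $b\in I$.
\end{definition}

\begin{proposition}\label{systems}
Every slight system in $\K$ has a colimit. This colimit is preserved by every functor $F$ that preserves small colimits and cointersections of epimorphisms.
\end{proposition}

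\begin{proof}
Fix such an $F$, possibly the identity, and note that it preserves epimorphisms. We construct a colimit that $F$ preserves.

\emph{Small approximations.} For small $T\subseteq I$, put $X_T=\coprod_{a\in T}X_a$. Call an epimorphism $e$ out of $X_T$ \emph{safe} if the restriction to $T$ of every cocone factors through $e$, and the restriction to $T$ of every cocone on the image of the system under $F$ factors through $Fe$. Let
\[
e_T\colon X_T\to M_T
\]
be the cointersection of all safe epimorphisms. It is safe, since $F$ preserves it. Write $\iota_a\colon X_a\to M_T$ for its components. For $a,b\in T$, the coequaliser of the two maps $Y_{ba}\to X_T$ is safe, so
\begin{equation}\label{cocone}
\iota_bu_{ba}=\iota_aw_{ba}.
\end{equation}

Let $T\subseteq T'$ be small. The pushout of $e_T$ along $X_T\to X_{T'}$ is safe, so there is a unique map $M_T\to M_{T'}$ commuting with the $\iota_a$. This map is a strong monomorphism. Indeed, suppose that it factors as $gf$ with $f$ an epimorphism. Then $fe_T$ is safe, because $e_{T'}$ is. Hence $e_T$ factors through $fe_T$, which makes $f$ a split monomorphism, and so invertible.

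\emph{The approximations stabilise.} We claim that there is a small $T$ such that $M_T\to M_{T\cup\{b\}}$ is invertible for all $b\in I$. Suppose not. Then we may recursively choose $b_\beta\in I$ for $\beta<\kappa$ such that, writing $T_\beta=\{b_\gamma\mid\gamma<\beta\}$, none of the maps $M_{T_\beta}\to M_{T_{\beta+1}}$ is invertible.

For each $a\in I$, apply Lemma~\ref{images} to the family $(w_{b_\beta a})_{\beta<\kappa}$. Since $\kappa$ is regular, there is $h(a)<\kappa$ such that every member of this family factors through the image $N_a\to X_a$ of
\[
\coprod_{\beta<h(a)}Y_{b_\beta a}\longrightarrow X_a.
\]
Choose $\alpha$ for this function $h$ as in the definition of a slight system. Put $b=b_\alpha$, and write $m\colon M_{T_\alpha}\to M_{T_{\alpha+1}}$ for the comparison map.

Let $h(a)<\alpha$, and put $T'=T_{\alpha+1}\cup\{a\}$. For $\beta<h(a)$ we have $b_\beta\in T_\alpha$. By \eqref{cocone}, the map $\iota_aw_{b_\beta a}=\iota_{b_\beta}u_{b_\beta a}$ into $M_{T'}$ therefore factors through the strong subobject $M_{T_\alpha}$. By orthogonality, so does $N_a\to X_a\to M_{T'}$. As $w_{ba}$ factors through $N_a$, the map $\iota_bu_{ba}=\iota_aw_{ba}$ into $M_{T'}$ factors through $M_{T_\alpha}$. Since $M_{T_{\alpha+1}}\to M_{T'}$ is a monomorphism, it follows that $\iota_bu_{ba}\colon Y_{ba}\to M_{T_{\alpha+1}}$ factors through $m$.

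Now consider two maps out of $M_{T_{\alpha+1}}$ that agree on $m$. They agree on $\iota_bu_{ba}$ whenever $h(a)<\alpha$, and hence on $\iota_b$, by the choice of $\alpha$. They also agree on $\iota_{b_\beta}$ for $\beta<\alpha$, and so are equal. Thus the strong monomorphism $m$ is an epimorphism, and hence invertible. This contradiction proves the claim.

\emph{The colimit.} Take $T$ as in the claim. For small $T'\supseteq T$, each $\iota_b\colon X_b\to M_{T'}$ factors through $M_{T\cup\{b\}}\cong M_T$. So $M_T\to M_{T'}$ is an epimorphism, and hence invertible. Under these isomorphisms, we obtain maps $\iota_b\colon X_b\to M_T$ for all $b\in I$, which form a cocone by \eqref{cocone}. Any other cocone factors, on each small $T'\supseteq T$, through $e_{T'}$. The resulting maps out of $M_T$ coincide, and give the only factorisation, because $e_T$ is an epimorphism. The same argument with $Fe_{T'}$ and $Fe_T$ shows that $F$ preserves the colimit.
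\end{proof}

\subsection{The largest cocompletion}

\begin{proposition}\label{sufficiency}
Over a tame bicategory, every slight presheaf is lifting and composable.
\end{proposition}

\begin{proof}
The hom-categories of $\V$ and their opposites satisfy the assumptions on $\K$ above. Composition with a 1-cell, on either side, preserves small coproducts and epimorphisms. By Lemma~\ref{images}, it therefore preserves arbitrary jointly epimorphic families. Let $p$ be a slight presheaf on $\A$ of extent $V$.

Let $r$ be a copresheaf on $\A$ of extent $U$. The two actions define a system in $\V(V,U)$ with
\[
X_a=r(a)p(a),\qquad Y_{ba}=r(b)\A(b,a)p(a),\qquad u_{ba}=r(b)\mu_{ba}.
\]
It is slight because $p$ is. By Proposition~\ref{systems}, it has a colimit $s$, which is preserved by precomposition with every 1-cell $v$. So maps $sv\to t$ correspond bijectively to 2-cells $r,p,v\tto t$, and $s=r\odotl p$ by Lemma~\ref{reduction}.

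Let $q$ be a presheaf on $\A$ of extent $W$. Consider the objects
\[
X_a=q(a)\rf p(a),\qquad Y_{ba}=q(b)\rf\bigl(\A(b,a)p(a)\bigr)
\]
of $\V(W,V)$, with the maps $u_{ba}\colon X_b\to Y_{ba}$ induced by $\mu_{ba}$, and the maps $w_{ba}\colon X_a\to Y_{ba}$ induced by the action on $q$. A cone with vertex $v$ is precisely a morphism of presheaves $pv\to q$. If $S$ generates $p$, then $(\mu_{ba}v)_{a\in S}$ is jointly epimorphic for every $v$, which says that $(u_{ba})_{a\in S}$ is jointly monomorphic. We thus have a slight system in $\V(W,V)\op$. By Proposition~\ref{systems}, it has a limit in $\V(W,V)$, and this limit is $q\rf p$ by Lemma~\ref{reduction}.
\end{proof}

\begin{theorem}\label{slight-theorem}
Let $\V$ be a tame bicategory and let $\Phi$ be any class of weights. The following are equivalent.
\begin{enumerate}
\item Every $\V$-category is $\Phi$-cocompletable.
\item Every $\V$-category embeds into a $\Phi$-cocomplete $\V$-category.
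\item Each weight in $\Phi$ has a left-composite, and this left-composite is slight.
\end{enumerate}
If each weight in $\Phi$ is a single distributor, then (3) says that each member of $\Phi$ is slight, and the conditions are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item Each weight in $\Phi$ is lifting.
\end{enumerate}
When (1) holds, the $\Phi$-cocompletion of $\A$ is the closure of the representables under $\Phi$-colimits in the $\V$-category of slight presheaves on $\A$.
\end{theorem}

\begin{proof}
By Propositions~\ref{necessity}, \ref{sufficiency} and~\ref{enriched-facts}(1), a distributor is lifting if and only if it is slight, and it is then composable. This gives (3) $\iff$ (4) for single distributors, and identifies $\Lft\A$ with the $\V$-category of slight presheaves. The final assertion follows from Theorem~\ref{criterion}.

(1) $\iff$ (2) is Theorem~\ref{embedding-theorem}.

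(1) $\implies$ (3). By Corollary~\ref{objectwise}, each weight in $\Phi$ is lifting and has a left-composite. The left-composite is lifting, and hence slight.

(3) $\implies$ (1). Replacing each weight by its left-composite changes neither the $\Phi$-colimits nor the $\Phi$-exact distributors, by Proposition~\ref{formal-facts}(1). The left-composites are lifting and composable, so Corollary~\ref{closed-criterion} applies.
\end{proof}

\begin{corollary}
Let $\V$ be tame. The slight presheaves on a $\V$-category $\A$ form its free cocompletion under all colimits weighted by slight distributors. Every free cocompletion of $\A$, under any class of weights, is equivalent to a full sub-$\V$-category of this one.
\end{corollary}

\begin{proof}
By Corollary~\ref{objectwise}, a $\Phi$-cocompletion of $\A$ consists of the presheaves on $\A$ in $\sat$. These are lifting, and hence slight. When $\Phi$ is the class of slight distributors, the cocompletion exists by Theorem~\ref{slight-theorem}, and contains every slight presheaf.
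\end{proof}

\begin{remark}
Completions of $\V$-categories are cocompletions over the bicategory obtained by reversing the 1-cells of $\V$ \cite[Proposition~9.45]{AM}. Thus Theorem~\ref{embedding-theorem} holds for completions under the same assumptions. Theorem~\ref{slight-theorem} holds for completions after exchanging right lifts with right extensions, left-composites with right-composites, and presheaves with copresheaves.
\end{remark}

\section{Examples and counterexamples}
\label{sec-examples}

\subsection{Conical colimits}
Borrowing a term from the theory of ordered sets, say that a locally small category $\J$ has \emph{calibre $\kappa$} if, for every family $(b_\alpha)_{\alpha<\kappa}$ of objects, some object receives a morphism from $b_\alpha$ for $\kappa$ many $\alpha$.

\begin{proposition}
Let $\mathcal J$ be a class of locally small categories. Every locally small category has a free cocompletion under $\mathcal J$-indexed colimits if and only if each member of $\mathcal J$ has calibre $\kappa$.
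\end{proposition}

\begin{proof}
By Theorem~\ref{slight-theorem}, we must show that the terminal presheaf on $\J$ is slight exactly when $\J$ has calibre $\kappa$. A set $S$ generates this presheaf exactly when every object has a morphism to a member of $S$.

Suppose that $h$ witnesses a failure of slightness. For each $\alpha$, choose $b_\alpha$ having no morphism to any $a$ with $h(a)<\alpha$. An object $a$ then receives a morphism from $b_\alpha$ only if $\alpha\le h(a)$, so $\J$ does not have calibre $\kappa$. Conversely, suppose that $(b_\alpha)$ witnesses a failure of calibre $\kappa$. Let $h(a)<\kappa$ be the supremum of those $\alpha$ for which there is a morphism $b_\alpha\to a$. Then $b_\alpha$ has no morphism to any $a$ with $h(a)<\alpha$, so the terminal presheaf is not slight.
\end{proof}

\begin{example}
A discrete category has calibre $\kappa$ exactly when it is small. An ordinal has calibre $\kappa$ exactly when its cofinality differs from $\kappa$. Every $\kappa^+$-filtered category has calibre $\kappa$. In particular, the terminal presheaf on the ordinal $\kappa^+$ is slight but not petty. The first half of the argument above also applies to the conical weight on $\J_V$ over any tame base, so enriched categories over such a base have free cocompletions under conical colimits of calibre $\kappa$.
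\end{example}

\subsection{Necessity of the assumptions}
Our first example shows that Theorem~\ref{slight-theorem} fails if one assumes only that $\V$ is locally complete and locally cocomplete with right lifts. In that generality, Corollary~\ref{closed-criterion} is the appropriate statement.

\begin{example}\label{ex-chain}
Let $\V$ be the linear order $\kappa+(\kappa^+)\op$, with binary meet as its tensor product. It is a bounded chain, and hence closed. It has small joins, and meets of all subsets of cardinality at most $\kappa$, but the initial segment $\kappa$ has no join. Let $p$ be the presheaf constant at the top element on the discrete $\V$-category with $\kappa$ objects. It is petty, since every family in a poset is jointly epimorphic. Right lifts through $p$ are $\kappa$-indexed meets, and left-composites with $p$ are $\kappa$-indexed joins. So $p$ is lifting but not composable, and not every $\V$-category is $\{p\}$-cocompletable.
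\end{example}

Next, condition (4) of Theorem~\ref{slight-theorem} does not suffice for chains of distributors. We use a familiar device involving large simple groups (cf.~\cite[\S1]{AKT}).

\begin{example}
Let $\V=\Cat$, the cartesian closed category of small categories. Choose small simple groups $G_\alpha$ of cardinality at least $|\alpha|$, for $\alpha<\kappa$, and regard them as one-object categories. Let $\A$ be the poset with a greatest element $\top$ above pairwise incomparable elements $a_\alpha$. Define a presheaf by $p(\top)=1$ and $p(a_\alpha)=G_\alpha$, and let $r$ be the copresheaf constant at $1$.

The right lift of a small category $\K$ through the weight $(r,p)$ is the wide pullback of the functors $[G_\alpha,\K]\to\K$. It exists because, by simplicity, all but a small set of these functors are invertible. A left-composite of $(r,p)$ would be a wide pushout of the functors $1\to G_\alpha$. It would have every $G_\alpha$ as a retract, and so could not be small.
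\end{example}

Finally, we show that both assumptions of Theorem~\ref{embedding-theorem} are needed. For a full subcategory $\K$ of $\Set$ containing the empty set, let $\V_\K$ be the 2-category with two objects $U$ and $V$, and hom-categories
\[
\V_\K(U,U)=\V_\K(V,V)=\{0\le1\},\qquad\V_\K(V,U)=\K,\qquad\V_\K(U,V)=\{0\}.
\]
The 1-cells $1$ are identities, and every composite with a 1-cell $0$ is initial. Thus $\V_\K$ has local initial objects. A $\V_\K$-category consists of preorders $A_U$ and $A_V$ together with a functor $H\colon A_U\op\times A_V\to\K$.

\begin{example}\label{ex-idempotents}
Let $\K$ comprise the small sets of cardinality different from $2$. Let $p$ be the weight for binary coproducts of objects of extent $V$. Its colimits are binary joins in $A_V$.

Every $\V_\K$-category embeds into one with $p$-colimits. To see this, we may assume that $A_U$ and $A_V$ are posets. Embed $A_V$ into the poset of its non-empty finitely generated down-sets, and extend $H$ by $H(x,D)=\operatorname{colim}_{y\in D}H(x,y)$. This is a small set, being a quotient of a finite coproduct of values of $H$. Replace each value of cardinality $2$ by a three-element set retracting onto it, and compose the maps induced by strict inequalities with the chosen retractions and sections. The result is a functor into $\K$ that extends $H$.

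Now let $\A$ have one object $x$ of extent $U$ and two incomparable objects $y,y'$ of extent $V$, with $H(x,y)$ and $H(x,y')$ singletons. Let $f$ be the diagram picking out $y$ and $y'$. A left-composite of $(\A(1,f),p)$ would be initial among presheaves $q$ of extent $V$ with $q(y)=q(y')=1$, that is, among bipointed objects of $\K$. Such an initial object would have distinct base points, hence a third element, and hence a non-identity endomorphism. This is impossible, so $\A$ is not $\{p\}$-cocompletable, by Corollary~\ref{objectwise}.
\end{example}

\begin{example}\label{ex-initial}
Let $\K$ comprise the sets with at most two elements, and delete the 1-cell $U\to V$ from $\V_\K$. Idempotents split in the resulting 2-category. An enriched category cannot contain objects of both extents, and so is simply a preorder of a single extent. Let $p$ be the weight for binary coproducts of objects of extent $U$. A preorder of extent $U$ embeds into one with binary joins, and one of extent $V$ has $p$-colimits vacuously. However, right lifts through $p$ of presheaves of extent $V$ are binary products in $\K$, and these do not all exist. By Theorem~\ref{criterion}, not every enriched category is $\{p\}$-cocompletable.
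\end{example}

\end{document}
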